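\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title[Uncertainty principles for wavelet Riesz bases]{Uncertainty Principles for wavelet Riesz bases with arbitrary expansive dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the expansive real matrices $A$ for which $L^2(\R^d)$ has a wavelet Riesz basis with dilation $A$ and finitely many well-localized generators. The answer is a linear equation in the $d$-th exterior power of the rational vector space spanned by the dilates of the dual lattice. If the equation has no solution, a Balian--Low type theorem holds. If it has one, the generators can be chosen smooth and compactly supported, either in space or in frequency. For instance, the golden ratio is a possible dilation in $\R^d$ exactly when $4$ does not divide $d$, and in the plane there are possible dilations with any determinant larger than $1$.
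\end{abstract}

\maketitle

\section{Introduction}

A wavelet basis is assembled from dilated copies of one finitely generated shift-invariant space, and the localization of its generators depends on the arithmetic of the dilation (see \cite{Bow03,Bow25,BR,Dau}). Let $A$ be a real $d\times d$ matrix which is \emph{expansive}, meaning that its eigenvalues have modulus larger than $1$. Put $B=A^T$ and $b=|\det A|$. For $\Psi=\{\psi_1,\dots,\psi_L\}\subset L^2(\R^d)$, consider the system
$$\cW(A,\Psi)=\{b^{j/2}\psi_l(A^jx-k)\ :\ 1\le l\le L,\ j\in\Z,\ k\in\Z^d\}.$$
Daubechies \cite[Chapter 1]{Dau} asked whether an orthonormal basis of this form can be well localized when $d=1$ and the dilation is irrational. Bownik and Rzeszotnik \cite{BR} ask, in any dimension, which expansive dilations admit well-localized wavelets with some finite number of generators. Orthonormal wavelets with smooth compactly supported Fourier transforms exist whenever $A$ is rational. This is due to Auscher \cite{Aus} for $d=1$ and to Bownik \cite{Bow25} in general. Bownik also proved that well-localized orthonormal wavelets require a rational dilation if $d=1$ \cite{Bow03}, or if they come from a multiresolution analysis \cite{Bow25}.

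Behind such negative results lies additional invariance. Suppose for example that $d=L=1$ and that no positive power of the dilation is rational. Chui and Shi \cite{CS} showed that $|\widehat\psi|$ is then an indicator function for every orthonormal wavelet $\psi$. The integer shifts of $\psi$ therefore span a translation-invariant space, and the uncertainty principle of Tessera and Wang \cite[Theorem 1.1]{TW} gives $\int|x||\psi|^2=\infty$ (see also \cite{ASW,HNP}). This argument rests on orthogonality between the scales, and it says nothing about Riesz bases.

We solve the problem for Riesz bases, for all expansive dilations and in all dimensions. Let
$$M=\sum_{j\in\Z}B^j\Z^d,\qquad M_\Q=\sum_{j\in\Z}B^j\Q^d .$$
These are countable subgroups of $\R^d$. Exterior powers are taken over $\Z$ for $M$ and over $\Q$ for $M_\Q$, never over $\R$. Thus $\bigwedge^dM_\Q$ has dimension larger than one unless $A$ is rational. Let $e=e_1\wedge\dots\wedge e_d$, where $(e_i)$ is the standard basis, and define
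$$\beta(v_1\wedge\dots\wedge v_d)=\sgn(\det B)\,Bv_1\wedge\dots\wedge Bv_d .$$
The relevant condition on $A$ is
\begin{equation}\label{C}
e=\beta y-y\quad\text{for some } y\in\textstyle\bigwedge^dM_\Q. \tag{C}
\end{equation}
For rational $A$ it holds with $y=e/(b-1)$.

We begin with the obstruction. It has the same shape as \cite[Theorem 1.2]{TW}: when a divisibility condition fails, a moment of order $d+\epsilon$ must be infinite.

\begin{theorem}\label{thm:no}
Let $\cW(A,\Psi)$ be a Riesz basis of $L^2(\R^d)$ whose $L$ generators belong to $L^p(\R^d)$ for some $p>2$. Assume that $Le\notin(\beta-1)\bigwedge^dM$, which is the case for every $L$ if \eqref{C} fails. Then there is an index $l$ such that
$$\int_{\R^d}|\psi_l(x)|^2|x|^{d+\epsilon}\,dx=+\infty\qquad\text{for all }\epsilon>0.$$
\end{theorem}

Our main result is that nothing else stands in the way.

\begin{theorem}\label{thm:yes}
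If $A$ satisfies \eqref{C}, there is a finite set $\Psi$ such that $\cW(A,\Psi)$ is a Riesz basis of $L^2(\R^d)$ and $\widehat\psi_l\in C_c^\infty(\R^d\setminus\{0\})$ for all $l$. There is also such a Riesz basis with $\psi_l\in C_c^\infty(\R^d)$ for all $l$.
\end{theorem}

Together, the two theorems show that the answer does not depend on which of the usual meanings is given to good localization.

\begin{corollary}\label{cor:main}
For an expansive matrix $A$, condition \eqref{C} is equivalent to the existence of a Riesz basis $\cW(A,\Psi)$ with finitely many generators in any one of the following classes: $C_c^\infty(\R^d)$; the Schwartz class; the functions that are $O((1+|x|)^{-d-\epsilon})$ for some $\epsilon>0$.
\end{corollary}

Condition \eqref{C} is often easy to test. For diagonal matrices it involves the Galois conjugates of the entries.

\begin{proposition}\label{prop:diag}
Let $A=\operatorname{diag}(a_1,\dots,a_d)$ with $a_i>1$. Then \eqref{C} holds if and only if all the $a_i$ are algebraic and $a_1'\cdots a_d'\ne1$ for every choice of conjugates $a_i'$ of $a_i$.
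\end{proposition}

Hence $\sqrt2\,I$ admits well-localized wavelet Riesz bases in every dimension, whereas $\frac{1+\sqrt5}2\,I$ admits them exactly when $4\nmid d$. In particular, existence on the line does not imply existence in $\R^d$. For matrices that are not diagonal, even algebraicity ceases to be necessary.

\begin{proposition}\label{prop:trans}
The matrices satisfying \eqref{C} form a dense subset of Lebesgue measure zero in the set of expansive matrices. For $t>1$ consider the similar matrices
$$B_t=\begin{pmatrix}0&1-t\\ \frac t{t-1}&0\end{pmatrix},\qquad B_t'=\begin{pmatrix}0&-1\\ t&0\end{pmatrix},$$
whose square is $-tI$. Condition \eqref{C} holds for $B=B_t$ for every $t>1$. It fails for $B=B_t'$ when $t$ is transcendental.
\end{proposition}

Theorem \ref{thm:no} applies to orthonormal wavelets, with no assumption about a multiresolution analysis. We do not characterize the dilations that admit well-localized \emph{orthonormal} wavelets. Nor do we determine the least number of generators in Theorem \ref{thm:yes}, or the best exponent in Theorem \ref{thm:no}. Our generators are complex-valued.

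The proofs borrow several ideas. The obstruction is modeled on gap labelling \cite{Bel} and on the index of almost commuting unitaries \cite{EL}. Limits of translates are used as in \cite{GOR}. For the construction, the nested band-limited spaces are in the spirit of \cite{Bow25}, and $K$-theory was applied to wavelets in \cite{PR}. The Thom isomorphism of Connes \cite{Con} and the cancellation theorem of Rieffel \cite{Rie} turn \eqref{C} into a basis whose elements vary quasi-periodically with their position. The main new step converts this basis into one made of exact translates. It combines a Rokhlin-type decomposition with a version of Higman's linearization trick \cite{Hig}.

\subsection*{Organization}
Section \ref{sec:hull} studies the limits of translates of a wavelet Riesz basis.

In Section \ref{sec:proj} we use \eqref{C} to build a basis that is shift-invariant except on a small set of frequencies.

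Section \ref{sec:shift} shows how to remove this exception.

The theorems are proved in Section \ref{sec:main}, and the two propositions in Section \ref{sec:props}.

\section{Translates of a wavelet Riesz basis}\label{sec:hull}

We write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Since $A$ is expansive, $\|A^{-j}\|$ decays exponentially as $j\to+\infty$, and the sets $B^jE$, $j\in\Z$, have bounded overlap whenever $E$ is a compact subset of $\R^d\setminus\{0\}$.

Let $\Omega$ be the dual of the discrete group $M$. It is compact and metrizable. For $\omega\in\Omega$ define $t_j(\omega)\in\R^d/\Z^d$ by
$$e^{2\pi i n\cdot t_j(\omega)}=\omega(B^jn),\qquad n\in\Z^d.$$
Let $S_\omega$ be the synthesis operator of the system
$$\psi_{l,j,y}(x)=b^{j/2}\psi_l(A^jx-y),\qquad 1\le l\le L,\quad j\in\Z,\quad y\in t_j(\omega)+\Z^d.$$
For the character $\omega_x(m)=e^{2\pi ix\cdot m}$, this system is the translate of $\cW(A,\Psi)$ by $x$. The $\omega_x$ form a subgroup with trivial annihilator, so they are dense in $\Omega$.

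The index set depends on $\omega$. Given a convergent sequence $\omega_i\to\omega$, we choose representatives with $t_j(\omega_i)\to t_j(\omega)$ for each $j$, and use them to identify the index sets. Continuity in $\omega$ is understood in this sense.

\begin{lemma}\label{lem:hull}
If $\cW(A,\Psi)$ is a Riesz basis, then all the $S_\omega$ are invertible. The operators $S_\omega$ and $S_\omega^{-1}$ are uniformly bounded and strongly continuous in $\omega$.
\end{lemma}

\begin{proof}
On finitely supported sequences, $S_\omega$ is continuous in $\omega$. By density of the $\omega_x$, the two Riesz inequalities hold for all $\omega$ with the same constants. Strong continuity of $S_\omega$ follows.

To prove surjectivity, let $\widehat f$ be bounded and supported in a compact set $E\not\ni0$. The contribution of scale $j$ to $\|S_\omega^*f\|^2$ is
\begin{equation}\label{eq:scale}
\sum_l\int_{\R^d/B^j\Z^d}\Big|\sum_{m\in B^j\Z^d}\widehat f(\xi+m)\,\overline{\widehat\psi_l(B^{-j}(\xi+m))}\,\omega(m)\Big|^2d\xi ,
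\end{equation}
which is continuous in $\omega$. For large $j$ the inner sum has at most one nonzero term, so \eqref{eq:scale} does not depend on $\omega$. For $j\le0$ it has at most $Cb^{-j}$ nonzero terms, so \eqref{eq:scale} is at most $C\sum_l\int_{B^{-j}E}|\widehat\psi_l|^2$. The sum over $j$ therefore converges uniformly, and $\|S_\omega^*f\|^2$ is continuous in $\omega$. Thus the lower frame bound passes from the $\omega_x$ to all $\omega$, and $S_\omega$ is onto. Finally, $S_{\omega'}^{-1}-S_\omega^{-1}=S_{\omega'}^{-1}(S_\omega-S_{\omega'})S_\omega^{-1}$.
\end{proof}

Let $\Pi_0$, $\Pi_{<\nu}$ and $\Pi_{\ge\nu}$ be the coordinate projections onto the scales $j=0$, $j<\nu$ and $j\ge\nu$. We let all operators act on $\C^n$-valued functions and sequences. The next lemma says that a slowly varying multiplier is almost diagonal on fine scales, and that a cutoff is compact on coarse scales.

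\begin{lemma}\label{lem:est}
Assume that $\psi_l\in L^p$ and $\int|\psi_l|^2|x|^{d+\epsilon}<\infty$ for all $l$, where $p>2$ and $\epsilon>0$. Fix $0<\delta<\min(1,\epsilon/2)$.
\begin{enumerate}
\item Let $U:\R^d\to \mathrm U(n)$ be Lipschitz, let $U_R(x)=U(x/R)$, and let $D$ multiply the coordinate $(l,j,y)$ by $U_R(A^{-j}y)$. Then
$$\|(U_RS_\omega-S_\omega D)\Pi_{\ge0}\|\le CR^{-\delta},$$
where $C$ is independent of $\omega$ and $R$, and depends on $U$ only through its Lipschitz constant.
\item For every ball $E$ and every $\nu$, the operator $1_ES_\omega\Pi_{<\nu}$ is Hilbert--Schmidt, and it is continuous in $\omega$ for the Hilbert--Schmidt norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a dilation, the part of the operator with indices $l,j$ is the synthesis operator of the functions
$$g_y(x)=\big(U_R(A^{-j}x)-U_R(A^{-j}y)\big)\psi_l(x-y).$$
For fixed $k\in\Z^d$, the restrictions of the $g_y$ to the cubes $y+k+[0,1)^d$ have disjoint supports. Since $U$ is $\delta$-H\"older, the norm of this part is at most
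$$C\big(\|A^{-j}\|/R\big)^\delta\sum_k(1+|k|)^\delta\|\psi_l\|_{L^2(k+[0,1)^d)}.$$
The series converges by the Cauchy--Schwarz inequality. Now sum over $j\ge0$.

(2) Scale $j$ contributes $\sum_{l,y}\int_{A^jE}|\psi_l(x-y)|^2dx$ to the squared Hilbert--Schmidt norm. Each scale gives a Hilbert--Schmidt operator that is continuous in $\omega$, because translations are continuous in $L^2$. When $-j$ is large, the integer translates of $A^jE$ are disjoint. The contribution is then the integral of $\sum_l|\psi_l|^2$ over a set that meets each ball $\{|x|\le\rho\}$, $\rho\ge1$, in measure at most $C\rho^db^j$. By H\"older's inequality it is at most $C(\rho^db^j)^{1-2/p}+C\rho^{-d}$. Taking $\rho^d=b^{-j/2}$ gives a bound that is summable and independent of $\omega$.
\end{proof}

\section{Smooth projections in the frequency domain}\label{sec:proj}

In this section and the next, $L^2(\R^d)$ is the space of Fourier transforms. Let $T_mf=f(\cdot-m)$. For a countable subgroup $H$ of $\R^d$, let $\cA(H)$ be the $*$-algebra of finite sums
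$$X=\sum_{m\in H}k_mT_m,\qquad k_m\in C_c^\infty(\R^d).$$
Its norm closure is the crossed product $\fA(H)=C_0(\R^d)\rtimes H$. It carries the densely defined trace $\tr X=\int k_0$, which induces a homomorphism from $K_0(\fA(H))$ to $\R$. We refer to \cite{Bla} for $K$-theory. We say that $X$ is \emph{supported in} $E$ if $X=1_EX1_E$.

Put $\Delta f=b^{-1/2}f(B^{-1}\,\cdot)$ and $X^{(j)}=\Delta^jX\Delta^{-j}$. The map $X\mapsto X^{(1)}$ sends $\cA(H)$ to $\cA(BH)$ and multiplies the trace by $b$. Suppose that $r$ is a projection, and that $X=Xr=1_EX$ for some compact $E\not\ni0$. Then
$$\Phi(X):\ell^2(\Z;\ran r)\to L^2(\R^d),\qquad (f_j)\mapsto\sum_j\Delta^jXf_j,$$
has norm at most $C_E\|X\|$. The elements of $\cA(\Q^d)$ are those that commute, on the space side, with a lattice of integer shifts. Our goal is therefore to make $\Phi(X)$ invertible with $r$ and $X$ in $\cA(\Q^d)$.

Let $Q$ be a \emph{box}, that is, a product of intervals of rational lengths $s_1,\dots,s_d$, and let $\Gamma=\prod s_i\Z$. Choose a real $\varphi\in C_c^\infty$ with $\sum_{m\in\Gamma}\varphi(\cdot+m)^2=1$. This \emph{window} can be supported in any given neighborhood of $\overline Q$, and can be equal to $1$ on an open \emph{core} containing any given compact subset of the interior of $Q$. The operator
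$$P_Q=\sum_{m\in\Gamma}\varphi T_m\varphi\in\cA(\Q^d)$$
is a projection of trace $|Q|$, and it dominates the indicator of the core. Its range has the orthonormal basis
\begin{equation}\label{eq:onb}
|Q|^{-1/2}\varphi(\xi)e^{-2\pi ik\cdot\xi},\qquad k\in\textstyle\prod s_i^{-1}\Z.
\end{equation}
Any two windows $\varphi,\varphi'$ for $\Gamma$ give equivalent projections, through $\sum_m\varphi'T_m\varphi$.

The following proposition collects the known facts that we need.

\begin{proposition}\label{prop:K}
\begin{enumerate}
\item There are homomorphisms $\kappa:\bigwedge^dH\to K_0(\fA(H))$ that are compatible with inclusions of subgroups and have the following properties. The map $X\mapsto X^{(1)}$ sends $\kappa(y)$ to $\kappa(\beta y)$. If $\Q^d\subset H$, then $[P_Q]=\kappa(|Q|e)$ for every box $Q$.
\item Let $V\supset\Q^d$ be a countable $\Q$-subspace of $\R^d$. Two projections in $\fA(V)$ with the same class in $K_0$ are Murray--von Neumann equivalent. If $P$ is a projection and $z\in K_0(\fA(V))$ satisfies $0<\tr z<\tr P$, then $z$ is the class of a subprojection of $P$.
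\end{enumerate}
\end{proposition}

\begin{proof}
(1) The Fourier transform identifies $\fA(H)$ with $C(\widehat H)\rtimes\R^d$. Connes' Thom isomorphism \cite{Con} gives $K^d(\widehat H)\cong K_0(\fA(H))$. It is natural in $H$, and a linear change of variables in $\R^d$ multiplies it by the sign of the determinant. Since $\widehat H$ is an inverse limit of tori, $K^*(\widehat H)=\bigwedge^*H$. Let $\kappa$ be the restriction of the isomorphism to $\bigwedge^dH$.

For $H=\Z^d$, the class of $P=P_{[0,1]^d}$ is that of the trivial line bundle over $\R^d/\Z^d$. Dilation by $2$, followed by the inclusion $2\Z^d\subset\Z^d$, multiplies $\bigwedge^k\Z^d$ by $2^k$. By \eqref{eq:onb} it multiplies $[P]$ by $2^d$. As $[P]$ is primitive, $[P]=\pm\kappa(e)$, and we normalize $\kappa$ to make the sign positive. A rational diagonal change of variables gives the formula for all boxes.

(2) It suffices to prove cancellation and that every class of positive trace is represented by a projection; the last assertion then follows by applying these to $z$ and $[P]-z$. The algebra $\fA(V)$ is the inductive limit of the $\fA(H)$ with $\Z^d\subset H\subset V$ finitely generated. Write $H=\Gamma\oplus H_1$ with $\Gamma=H\cap\Q^d$. Then $\fA(H)$ is stably isomorphic to the noncommutative torus $C(\R^d/\Gamma)\rtimes H_1$, and $\tr$ corresponds to a positive multiple of the canonical trace.

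If $V\ne\Q^d$, we may assume $H_1\ne0$, so that this torus is not rational. For such tori Rieffel \cite[Theorems 6.1 and 7.1]{Rie} proved that every class of positive trace comes from a projective module, and that modules with the same class are isomorphic. If $V=\Q^d$, we are dealing with vector bundles over a $d$-torus. There both statements hold in rank at least $d$ \cite{Hus}, and the rank of a class of positive trace tends to infinity along the inductive system.
\end{proof}

Since $B$ is expansive, there is a centered open ellipsoid $\cE$ with $\overline\cE\subset B\cE$. This is an open condition, so we may take $\cE$ to be the image of the unit ball under a rational matrix. Put $W=B\cE\setminus\overline\cE$. The sets $B^jW$ are pairwise disjoint.

\begin{lemma}\label{lem:cut}
For every $\eta\in(0,1)$ there is a projection $P\in\cA(\Q^d)$ with $1_{(1-\eta)\cE}\le P\le1_{(1+\eta)\cE}$.
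\end{lemma}

\begin{proof}
After a rational change of variables, $\cE$ is the unit ball. Let $h>0$ be rational. For $n\ge1$ let $P_n$ be a one-dimensional projection for the box $[-nh,nh]$, whose window equals $1$ for $|\xi|\le(n-\frac12)h$ and vanishes for $|\xi|\ge(n+\frac12)h$. Then $P_n\le P_{n+1}$, so all the products $P_{n_1}\otimes\dots\otimes P_{n_d}$ commute. Let $P$ be the supremum of those with $h^2\sum n_i^2\le1$. It is a polynomial in them, and it satisfies the inequalities when $h$ is small.
\end{proof}

Fix an open cube $O'$ so small that the closures of the concentric doubles of $O'$ and $-O'$ are disjoint subsets of $W$. Put
$$O=O'\cup(-O'),\qquad \widetilde O=\{0\}\cup\bigcup_jB^j\overline O.$$
The set $\widetilde O$ is closed and $B$-invariant. The frequencies in $O$ will be kept in reserve for Section \ref{sec:shift}.

\begin{proposition}\label{prop:almost}
Assume \eqref{C}. There is a finite set $I\subset\Z$ containing $0$ with the following property, where $V=\sum_{j\in I}B^j\Q^d$. For every $\delta>0$ there are a compact set $E$, projections $q$ and $r_1$, and an operator $K\in\cA(V)$, such that
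\begin{enumerate}
\item $|E|<\delta$ and $E\cap\widetilde O=\emptyset$;
\item $q$ is a sum of box projections with disjoint supports in $W$, and $1_O\le q$;
\item $r_1$ is a box projection supported in $E\setminus W$, and $K=Kr_1$ is supported in $E$;
\item with $r=q+r_1$, the operator $\Phi(q+K):\ell^2(\Z;\ran r)\to L^2(\R^d)$ is invertible.
\end{enumerate}
\end{proposition}

It is essential that $I$ and $O$ do not depend on $\delta$.

\begin{proof}
Choose a finite sum $V'$ of spaces $B^j\Q^d$, including $\Q^d$, such that the solution $y$ of \eqref{C} lies in $\bigwedge^dV'$. Let $V=V'+BV'$; this defines $I$. Applying $\kappa$ and the trace to \eqref{C} gives $\tr\kappa(y)=1/(b-1)$.

Let $\epsilon>0$. Choose boxes $Q_0,Q_1,\dots,Q_n$ and windows with disjoint supports in $W$, so that the cores of $Q_1,\dots,Q_n$ cover $\overline O$ and cover $W$ up to measure $\epsilon$. Put $q=\sum_{i\ge1}P_{Q_i}$.

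Take $P$ from Lemma \ref{lem:cut}. If $\eta$ is small, then $P\le P^{(1)}$, and the projection $w=P^{(1)}-P$ satisfies
$$q+P_{Q_0}\le w,\qquad \sum_jw^{(j)}=1.$$
Moreover $w-q$ is supported in the compact set $E_0$ obtained from $(1+\eta)B\overline\cE\setminus(1-\eta)\cE$ by removing the cores of $Q_1,\dots,Q_n$. For small $\eta$ we have $|E_0|<2\epsilon$ and $E_0\cap\widetilde O=\emptyset$.

We now correct the class of $w$ by moving a small piece from one scale to the next. Choose $\lambda\in\Q$ with $0<\lambda/(b-1)-\tr P<|Q_0|$. By Proposition \ref{prop:K} there is a projection $P'\le P_{Q_0}$ in $\fA(V')$ with $[P']=\kappa(\lambda y)-[P]$. Then
$$w'=w-P'+P'^{(1)}$$
is a projection in $\fA(V)$ with $\sum_jw'^{(j)}=1$, and its class is $\kappa(\lambda\beta y-\lambda y)=\kappa(\lambda e)$. The projection $w_1=w'-q$ is supported in $E_0\cup BE_0$, and its class is $\kappa(\lambda'e)$ with $\lambda'\in\Q$. Taking traces,
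$$0<\tr P'^{(1)}\le\lambda'\le|E_0\cup BE_0|<2(1+b)\epsilon .$$

Let $r_1$ be a projection for a box of volume $\lambda'$, with window supported in the double of that box. We place this double in $B^j(W\setminus\overline O)$ for a large $j$, so that it avoids $W$ and $\widetilde O$. Since $[r_1]=[w_1]$, there is $v\in\fA(V)$ with $v^*v=r_1$ and $vv^*=w_1$. The operator $q+v$ maps $\ran r$ isometrically onto $\ran w'$. Hence $\Phi(q+v)$ is unitary.

Let $E$ be a small compact neighborhood of the union of $E_0\cup BE_0$ and the support of the window of $r_1$. Then (1) holds if $\epsilon$ was small enough. Take $\chi\in C_c^\infty$ supported in $E$ and equal to $1$ on $E_0\cup BE_0$, so that $v=\chi vr_1$. Put $K=\chi K'r_1$, where $K'\in\cA(V)$ is close to $v$ in norm. Then $\Phi(q+K)$ is close to $\Phi(q+v)$, and so it is invertible.
\end{proof}

\section{Restoring shift invariance}\label{sec:shift}

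The operator $K$ involves translations outside $\Q^d$, and we have no control on their number or size. We only know that its support is small. The first lemma rewrites $K$ so that each small cube of the support needs just one translation. It is a form of the Rokhlin lemma, and its proof uses the random minimum argument of \cite{Bro}.

\begin{lemma}\label{lem:cells}
Let $K\in\cA(V)$ be supported in a compact set $E$ with $|E|<\delta$. For every sufficiently small $\rho>0$ there are $n\le3\delta\rho^{-d}$ open cubes $C_1,\dots,C_n$ of side $2\rho$ that meet $E$, not necessarily distinct, and vectors $\theta_1,\dots,\theta_n\in V$, such that
\begin{equation}\label{eq:cells}
K=\sum_{i,i'}T_{\theta_{i'}}h_{i'i}T_{-\theta_i},\qquad h_{i'i}\in C_c^\infty\big((C_i-\theta_i)\cap(C_{i'}-\theta_{i'})\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $K=\sum_{m\in F_0}k_mT_m$ with $F_0$ finite. Let $C$ run over the cubes of side $2\rho$, centered at points of $\rho\Z^d$, that meet $E$. For small $\rho$ there are at most $\delta\rho^{-d}$ of them. Choose $\varphi_C\in C_c^\infty(C)$ with $\sum\varphi_C=1$ on $E$. Then $K$ is the sum of the terms $\varphi_{C'}k_mT_m\varphi_C$ for which $C'$ meets $C+m$. There are at most $4^d|F_0|\delta\rho^{-d}$ such terms.

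Suppose that a vector $\theta_C\in V$ is attached to each $C$. Call a term \emph{good} if $\theta_{C'}=\theta_C+m$. A good term has the form required in \eqref{eq:cells} for the pairs $(C,\theta_C)$ and $(C',\theta_{C'})$. Any other term has this form after we add the two pairs $(C,0)$ and $(C',m)$ to our list. It is therefore enough to choose the $\theta_C$ so that at most $\delta\rho^{-d}$ terms are not good.

Let $\epsilon=(2\cdot4^d|F_0|)^{-1}$. The group generated by $F_0$ is free abelian, so it contains a finite nonempty set $F$ with $|F\triangle(F-m)|\le\epsilon|F|$ for all $m\in F_0$. Choose $\rho_0$ smaller than the $\ell^\infty$ distance between any two distinct points of $F\cup(F-F_0)$. Take a uniformly random translate of the tiling by cubes of side $\rho_0$, and give its tiles independent labels that are uniform in $[0,1]$. If $C$ has center $\xi$, let $\theta_C$ be the $f\in F$ for which the tile containing $\xi-f$ has the smallest label.

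Consider one term, and let $\xi,\xi'$ be the centers of $C,C'$. Then $\|\xi'-\xi-m\|_\infty<2\rho$. Except with probability $O(|F|\rho/\rho_0)$, the points $\xi'-f$ and $\xi-(f-m)$ lie in the same tile for all $f\in F$. In that case $\theta_{C'}-m$ is the minimizer for $\xi$ over $F-m$. It equals $\theta_C$ if the minimizer over $F\cup(F-m)$ lies in $F\cap(F-m)$, which has probability at least $1-\epsilon$. For small $\rho$, each term is thus good with probability at least $1-2\epsilon$. The expected number of other terms is at most $\delta\rho^{-d}$.
\end{proof}

We call the $C_i$ \emph{cells}. A \emph{station of level $j$} for a cell $C$ is a translate $C+s$ contained in $B^jO$. Its \emph{shadow} is $B^{-j}(C+s)\subset O$. A \emph{route} for $C$ is a sequence of stations $C+s_1,\dots,C+s_N$, of levels $j_1,\dots,j_N$, such that
\begin{equation}\label{eq:jump}
s_{\nu+1}-s_\nu\in B^{j_\nu}\Q^d\qquad(1\le\nu<N).
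\end{equation}
In other words, the jump out of a station is rational at the scale of that station.

\begin{lemma}\label{lem:routes}
Let $I\ni0$ be finite and $V=\sum_{j\in I}B^j\Q^d$. There is $\delta>0$, depending only on $B$, $I$ and $O$, with the following property for all small $\rho$. Given $n\le3\delta\rho^{-d}$ cubes $C_i$ of side $2\rho$ and vectors $\theta_i\in V$, one can find an integer $J$ and two routes for each $C_i$, such that the shadows of all stations are pairwise disjoint and
\begin{enumerate}
\item the \emph{outgoing} route has $s_1\in\Q^d$, and it ends at level $J$ with $s_N\in-\theta_i+B^J\Q^d$;
\item the \emph{incoming} route starts at level $J$ with $s_1\in-\theta_i+B^J\Q^d$, and it ends at level $J$ with $s_N\in B^J\Q^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell$ so that, for every $j\in I$, the image under $B^{-j}$ of a closed cube of side $2\rho$ fits in an open cube of side $\ell\rho$. Let $O''$ be the concentric half of $O'$. If $\delta$ is small enough, then for all small $\rho$ the cube $O''$ contains $4n|I|$ disjoint open cubes of side $\ell\rho$, which we call \emph{slots}. We allot two slots to each route and each $j\in I$. The groups $B^k\Q^d$ are dense. So a station of level $j\in I$ can be given a shadow inside a prescribed slot, while its offset $s$ is taken in a prescribed coset of any one of these groups.

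Routes are made of blocks. A \emph{block of type $(j,f)$}, where $j\in I$ and $f\in B^j\Q^d$, consists of four stations with offsets
$$s,\qquad s+g,\qquad s+g+c,\qquad s+c+f$$
and levels $j,J,j,J$, where $g\in B^j\Q^d$ and $c\in B^J\Q^d$. The three jumps are $g$, $c$ and $f-g$, so \eqref{eq:jump} holds. Modulo $B^J\Q^d$, the block adds $f$ to the offset.

To place a block, we allot to it a point $x\in O'\setminus\overline{O''}$, using different points for different blocks. Choose $s$ so that the first shadow lies in the first slot. Choose $g$ within distance $1$ of $B^Jx$. Then choose $c$ so that the third shadow lies in the second slot. The second and fourth stations are now within a distance independent of $J$ of $B^Jx$ and $-B^Jx$. As $J\to\infty$, their shadows shrink to the points $x$ and $-x$ of $O$.

Write $\theta_i=\sum_{j\in I}f_j$ with $f_j\in B^j\Q^d$. The outgoing route starts with a block of type $(0,-f_0-s_1)$, where $s_1\in\Q^d$ is chosen once and for all to put the first station in its slot. It continues with blocks of types $(j,-f_j)$ for $j\in I\setminus\{0\}$. The incoming route starts with a station of level $J$ whose offset lies in $-\theta_i+B^J\Q^d$ and within distance $1$ of $B^Jx$, for a new point $x$. It continues with blocks of types $(j,f_j)$ for $j\in I$. Every block, other than the first one of an outgoing route, is entered from a station of level $J$ by a jump in $B^J\Q^d$.

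Properties (1) and (2) hold by construction. There are finitely many stations, so for large $J$ all the shadows lie in $O$ and are disjoint.
\end{proof}

We can now replace $K$ by transport along the routes.

\begin{proposition}\label{prop:straight}
Assume \eqref{C}. There are a finite sum $r$ of box projections with disjoint supports and an operator $G=Gr\in\cA(\Q^d)$, supported in a compact subset of $\R^d\setminus\{0\}$, such that $\Phi(G)$ is invertible.
\end{proposition}

\begin{proof}
Take $I$ from Proposition \ref{prop:almost}, then $\delta$ from Lemma \ref{lem:routes}, and then $E,q,r_1,K$ from Proposition \ref{prop:almost}. Apply Lemmas \ref{lem:cells} and \ref{lem:routes} with $\rho$ so small that the closures of the cells avoid $\widetilde O$. For the cell $C_i$, let $u_i,u_i'$ be the first and last offsets of the outgoing route, and $v_i,v_i'$ those of the incoming route. Choose $\chi_i\in C_c^\infty(C_i)$ equal to $1$ on the supports of all the functions $h_{i'i}(\cdot-\theta_i)$ and $h_{ii'}(\cdot-\theta_i)$. Define
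$$\alpha=\sum_iT_{u_i}\chi_ir_1,\qquad \gamma=\sum_i\chi_iT_{-v_i'}.$$
Let $\mathcal N$ be the sum of the following operators:
\begin{itemize}
\item $T_{s_{\nu+1}}\chi_iT_{-s_\nu}$, for each pair of consecutive stations on a route for $C_i$;
\item $T_{v_{i'}+\theta_{i'}}h_{i'i}T_{-\theta_i-u_i'}$, for each pair $i,i'$. This term links the end of the outgoing route for $C_i$ to the start of the incoming route for $C_{i'}$.
\end{itemize}
The stations are disjoint and the network has no cycle, so $\mathcal N$ is nilpotent. Following all paths through the network and using \eqref{eq:cells}, we get
\begin{equation}\label{eq:transfer}
\gamma(1-\mathcal N)^{-1}\alpha=\sum_{i,i'}T_{\theta_{i'}}h_{i'i}T_{-\theta_i}r_1=K.
\end{equation}

Each term $Y$ of $\mathcal N$ or $\gamma$ acts on a single station. Call its level $j(Y)$. By \eqref{eq:jump} and Lemma \ref{lem:routes}, the translation in $Y$ belongs to $B^{j(Y)}\Q^d$. Hence $Y^{(-j(Y))}$ belongs to $\cA(\Q^d)$, and it acts on the shadow of that station. Also $\alpha\in\cA(\Q^d)$. Put $r=q+r_1$ and
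$$G=q+\alpha-\sum_YY^{(-j(Y))}.$$
Then $G\in\cA(\Q^d)$ is supported in a compact set not containing $0$, and $G=Gr$ because $1_O\le q$.

Let $Z\subset O$ be the union of the shadows, and let $\widetilde Z=\bigcup_jB^jZ$. Decompose
$$\ell^2(\Z;\ran r)=\ell^2(\Z;L^2(Z))\oplus\mathcal Y,\qquad L^2(\R^d)=L^2(\widetilde Z)\oplus L^2(\R^d\setminus\widetilde Z).$$
By Proposition \ref{prop:almost}, both $\Phi(q)$ and $\Phi(q+K)$ are block diagonal for these decompositions. On the first summand they agree with the unitary $(f_j)\mapsto\sum\Delta^jf_j$, which we use to identify that summand with $L^2(\widetilde Z)$. In particular $\Phi(q+K)$ maps $\mathcal Y$ isomorphically onto $L^2(\R^d\setminus\widetilde Z)$. With this identification,
$$\Phi(G)=\begin{pmatrix}1-\widetilde{\mathcal N}&\Phi(\alpha)\\ -\widetilde\gamma&\Phi(q)\end{pmatrix},\qquad \widetilde{\mathcal N}=\sum_j\mathcal N^{(j)},\quad\widetilde\gamma=\sum_j\gamma^{(j)}.$$
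Since the shadows are disjoint subsets of $W$, all the dilates of all the stations are pairwise disjoint. So $\widetilde{\mathcal N}$ is nilpotent, and different dilates of the network do not interact. By \eqref{eq:transfer}, the Schur complement of the invertible block $1-\widetilde{\mathcal N}$ is
$$\Phi(q)+\widetilde\gamma(1-\widetilde{\mathcal N})^{-1}\Phi(\alpha)=\Phi(q+K)\qquad\text{on }\mathcal Y.$$
This operator is invertible, and therefore so is $\Phi(G)$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:no}}
Suppose that the conclusion fails, so that Lemma \ref{lem:est} applies. We show that $Le\in(\beta-1)\bigwedge^dM$.

Let $d'\in\{0,1\}$ be such that $d+d'$ is odd. Let $U:\R^d\times\R^{d'}\to\mathrm U(n)$ be smooth and equal to $1$ outside a compact set. We treat $s\in\R^{d'}$ as a parameter and put $U_R(x)=U(x/R,s)$. Define
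$$X=S_\omega^{-1}U_RS_\omega,\qquad X_\nu=\Pi_{<\nu}X\Pi_{<\nu}\quad(\nu=0,1),$$
where $X_\nu$ acts on the range of $\Pi_{<\nu}$. By Lemma \ref{lem:hull} and Lemma \ref{lem:est}(2), the operator $X_\nu-1=\Pi_{<\nu}S_\omega^{-1}(U_R-1)S_\omega\Pi_{<\nu}$ is Hilbert--Schmidt and continuous in $(\omega,s,R)$ for that norm. It vanishes for large $|s|$.

By Lemma \ref{lem:est}(1),
\begin{equation}\label{eq:small}
\|(X-D)\Pi_{\ge0}\|=O(R^{-\delta})
\end{equation}
uniformly in $\omega$ and $s$. Since $D$ is diagonal, it follows that
$$X_\nu\,\Pi_{<\nu}X^{-1}\Pi_{<\nu}=1-\Pi_{<\nu}X\Pi_{\ge\nu}X^{-1}\Pi_{<\nu}=1+O(R^{-\delta}).$$
For large $R$, the operator $X_\nu$ is thus onto, with a uniformly bounded right inverse. It has Fredholm index zero, so it is invertible.

Let $\iota_\omega$ be the isometry into the fixed space $\bigoplus_{l,j}L^2(\R^d;\C^n)$ that sends the coordinate $(l,j,y)$ to $1_{y+[0,1)^d}$ in the summand $(l,j)$. It is strongly continuous in $\omega$. Hence $1+\iota_\omega(X_\nu-1)\iota_\omega^*$ is a norm continuous family of invertible compact perturbations of the identity. It defines a class
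$$c_\nu(U)\in K^1(\Omega\times\R^{d'})=K^d(\Omega)\subset\textstyle\bigwedge^*M .$$
This class does not depend on the large number $R$. It is additive under direct sums. It is invariant under smooth compactly supported homotopies of $U$, since one $R$ works for the whole homotopy. So $c_\nu$ is a homomorphism on $K^1(\R^{d+d'})=\Z$. Let $U$ represent a generator. We compare $c_1(U)$ with $c_0(U)$ in two ways.

First, by \eqref{eq:small}, the operators $X_1-\theta\,\Pi_{<1}(X-D)\Pi_0$, $0\le\theta\le1$, are all invertible when $R$ is large. At $\theta=1$ we obtain a block triangular operator with diagonal blocks $X_0$ and $D\Pi_0$. Its off-diagonal block can be scaled to zero. The block $D\Pi_0$ consists of $L$ copies of
$$\bigoplus_{y\in t_0(\omega)+\Z^d}U(y/R,s),$$
which is unitary for every $R>0$. For small $R$, this family is the pullback of $U$ under a map $\R^d/\Z^d\to\R^d\cup\{\infty\}$ of degree one. Its class is the top class of the torus, which $t_0$ pulls back to $\pm e$. Therefore
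\begin{equation}\label{eq:add}
c_1(U)=c_0(U)\pm Le .
\end{equation}

Second, let $\sigma\omega=\omega\circ B$, so that $t_j(\sigma\omega)=t_{j+1}(\omega)$. The unitary $f\mapsto b^{1/2}f(A\,\cdot)$ carries scale $j$ of the system for $\sigma\omega$ to scale $j+1$ of the system for $\omega$. Hence the operator $X_1$ for $(\omega,U)$ is the operator $X_0$ for $(\sigma\omega,U(A^{-1}\cdot,\cdot))$, up to a shift of the index $j$. The class of $U(A^{-1}\cdot,\cdot)$ is $\sgn(\det A)[U]$, and $\sigma^*$ acts on $\bigwedge^*M$ by the exterior powers of $B$. If $y$ is the component of degree $d$ of $c_0(U)$, then that of $c_1(U)$ is $\beta y$. Now \eqref{eq:add} gives $\beta y-y=\pm Le$. \qed

\subsection{Proof of Theorem \ref{thm:yes}}
Take $r$ and $G$ from Proposition \ref{prop:straight}. Choose an integer $N\ge1$ such that $Nm\in\Z^d$ for every translation $m$ occurring in $G$, and such that $N\Z^d$ is contained in each of the lattices \eqref{eq:onb} attached to the boxes of $r$. Then $\ran r$ has an orthonormal basis
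$$e^{-2\pi iNk\cdot\xi}g_l(\xi),\qquad k\in\Z^d,\quad1\le l\le L,$$
with $g_l\in C_c^\infty$. Moreover $G$ commutes with multiplication by $e^{-2\pi iNk\cdot\xi}$. Since $\Phi(G)$ is invertible, the functions $\Delta^j(e^{-2\pi iNk\cdot\xi}Gg_l)$ form a Riesz basis of $L^2(\R^d)$.

Define $\phi_l$ by $\widehat\phi_l=Gg_l\in C_c^\infty(\R^d\setminus\{0\})$. We have shown that the functions $b^{j/2}\phi_l(A^jx-Nk)$ form a Riesz basis. Scalar dilations commute with $A$, so the generators $\psi_l(x)=N^{d/2}\phi_l(Nx)$ prove the first assertion.

For the second, suppose that $|\widehat\phi(\xi)|\le\epsilon\min(|\xi|,|\xi|^{-d-1})$. By \eqref{eq:scale} and the Cauchy--Schwarz inequality, $\cW(A,\{\phi\})$ has Bessel bound at most
$$\Big(\sup_\xi\sum_{m\in\Z^d}|\widehat\phi(\xi+m)|\Big)\Big(\sup_\xi\sum_{j\in\Z}|\widehat\phi(B^{-j}\xi)|\Big)\le C\epsilon^2 .$$
Each $\psi_l$ is a limit, in the Schwartz topology, of functions in $C_c^\infty$ with integral zero. Replacing the $\psi_l$ by close enough such approximations changes the synthesis operator by an arbitrarily small amount in norm, so it remains invertible. \qed

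\subsection{Proof of Corollary \ref{cor:main}}
The three classes are increasing. Theorem \ref{thm:yes} provides generators in the smallest one. Functions in the largest one are bounded and have a finite moment of some order greater than $d$, so Theorem \ref{thm:no} gives the converse. \qed

\section{Proofs of Proposition \ref{prop:diag} and Proposition \ref{prop:trans}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:diag}}
Here $M_\Q=\bigoplus_iR_ie_i$ with $R_i=\Q[a_i,a_i^{-1}]$. The space $\bigwedge^dM_\Q$ is the direct sum of the $\beta$-invariant subspaces $\bigotimes_i\bigwedge^{k_i}R_i$ with $\sum k_i=d$. The element $e$ is the unit of the summand $R=R_1\otimes_\Q\dots\otimes_\Q R_d$, on which $\beta$ is multiplication by $x=a_1\otimes\dots\otimes a_d$.

Thus \eqref{C} says that $x-1$ is invertible in $R$. Since $R$ is a finitely generated $\Q$-algebra, this holds if and only if no homomorphism $R\to\C$ sends $x$ to $1$. Such a homomorphism is given by independent choices of the images of the $a_i$. An algebraic $a_i$ can be sent to any of its conjugates, and a transcendental one to any nonzero complex number. The proposition follows. \qed

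\subsection{Proof of Proposition \ref{prop:trans}}
Rational matrices satisfy \eqref{C}, which gives density. A nontrivial relation $\sum_jB^jv_j=0$ with $v_j\in\Q^d$ fails for some scalar matrix, so it defines a proper algebraic subset. Hence for almost every $B$ the sum defining $M_\Q$ is direct. In that case the vectors $\beta^je$, $j\in\Z$, are linearly independent and span a subspace with a $\beta$-invariant complement. The linear form that equals $1$ on each $\beta^je$ and vanishes on this complement annihilates the range of $\beta-1$. So \eqref{C} fails.

For $B=B_t$ we have $\det B=t>0$ and $B^{-1}=-B/t$, whence $Be_1+B^{-1}e_1=e_2$. With $y=B^{-1}e_1\wedge e_1$ we get
$$\beta y-y=e_1\wedge Be_1+e_1\wedge B^{-1}e_1=e .$$

Finally, let $B=B_t'$ with $t$ transcendental. The vectors $v_j=B^je_2$, $j\in\Z$, form a basis of $M_\Q$, and $e=v_0\wedge v_1$. The map $\beta$ permutes the basis $\{v_j\wedge v_k:j<k\}$. The sum of the coordinates in this basis vanishes on the range of $\beta-1$ and equals $1$ on $e$. So \eqref{C} fails. \qed

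\end{document}
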